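\documentclass{article}
\usepackage{mathtools,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal relative errors in the multivariate Central Limit Theorem over convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Cram\'er's moderate deviation theorem to all convex sets in all dimensions, with absolute constants. Consider a normalized sum of $n$ i.i.d.\ isotropic vectors of $\RR^d$ with sub-exponential marginals, and a convex set whose complement has Gaussian measure at least $e^{-x^2}$. The Gaussian approximation of the probability of leaving this set has relative error $O\big((dx+\sqrt d\,x^3)/\sqrt n\big)$ whenever this quantity is small, and both terms are necessary. For bounded summands the estimate persists on the logarithmic scale, up to a logarithmic factor, even when $d$ is too large for the Central Limit Theorem to hold. After a small Gaussian smoothing, it extends to all Borel sets.
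\end{abstract}

\section{Introduction and main result}

Let $X_1,\dots,X_n$ be independent copies of a centered random vector $X$ of $\RR^d$ with identity covariance matrix. Write $\mu_n$ for the law of $S_n=n^{-1/2}\sum_{i}X_i$ and $\gamma$ for the standard Gaussian measure. This paper studies how well $\gamma$ approximates $\mu_n$ on rare events when $d$ is large. For $d=1$, the answer goes back to Cram\'er \cite{Cramer}: if $X$ has an exponential moment, then
\begin{equation}\label{eq:cramer}
\frac{\mu_n((x,\infty))}{\gamma((x,\infty))}=1+O\left(\frac{1+x^3}{\sqrt n}\right),\qquad 0\le x\le n^{1/6}.
\end{equation}
In higher dimension, half-lines are naturally replaced by complements of convex sets. These include the tail events of every norm of $S_n$.

The absolute error over convex sets has been studied extensively. Bentkus \cite{Bentkus} proved that
\begin{equation}\label{eq:bentkus}
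\sup_{A\text{ convex}}|\mu_n(A)-\gamma(A)|\le Cd^{1/4}\frac{\EE[\|X\|^3]}{\sqrt n},
\end{equation}
and the factor $d^{1/4}$ was recently removed by Ling \cite{Ling} and Zhilova \cite{Zhilova}. When $\|X\|$ is of order $\sqrt d$, the resulting rate is $d^{3/2}/\sqrt n$, while the fourth moment bounds of \cite{FK24,CYZ} give $d^{5/4}/\sqrt n$. Estimates of this type give no relative accuracy for events of probability below $n^{-1/2}$.

Less is known about relative errors. The classical multivariate versions of \eqref{eq:cramer} treat a fixed dimension \cite{vonBahr,Osipov}. In growing dimension, the results we know of concern particular shapes, such as cubes \cite{KMB} and Euclidean balls \cite{FK23}. Those of \cite{FK23} are deduced from bounds on the Wasserstein distance $W_p(\mu_n,\gamma)$ for large $p$, and this application is one of the reasons for seeking sharp Wasserstein bounds \cite{Bonis20,Bonis24,FSWW}. For general convex sets, however, a direct coupling argument is lossy. Lattice-valued summands of size $\sqrt d$ may have $W_2(\mu_n,\gamma)$ of order $d/\sqrt n$ \cite{Zhai}, and a convex set may have Gaussian perimeter of order $d^{1/4}$ \cite{Ball,Nazarov}. Multiplying the two gives $d^{5/4}/\sqrt n$ even for events of constant probability.

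Bonis \cite{Bonis24} proposed to treat separately the small-scale behaviour of the summands, such as a lattice structure, and their large-scale behaviour, described by their moments. We carry out such a separation for relative errors and obtain the following result.

\begin{corollary}\label{cor:main}
There exist absolute constants $c,C>0$ with the following property. Suppose that, for some $K>0$,
\begin{equation}\label{eq:cond}
\EE\left[XX^Te^{\|X\|/(K\sqrt d)}\right]\preceq 3I_d .
\end{equation}
Let $1\le x\le c\sqrt n/(Kd)$. Then every convex set $A$ with $\gamma(A^c)\ge e^{-x^2}$ satisfies
\begin{equation}\label{eq:cor}
\left|\log\frac{\mu_n(A^c)}{\gamma(A^c)}\right|\le CK\,\frac{d\,x+\sqrt d\,x^3}{\sqrt n}.
\end{equation}
If $\|X\|\le K\sqrt d$ almost surely, then \eqref{eq:cor}, with its right-hand side multiplied by $\log(2+Kd/\sqrt n)$, holds for every $x\ge1$ such that this new right-hand side is at most $x^2$.
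\end{corollary}

Condition \eqref{eq:cond} is a multivariate form of the condition used by Sakhanenko \cite{Sakhanenko}. By the Cauchy--Schwarz inequality, it holds with $K$ independent of $d$ when the one-dimensional marginals of $X$ are uniformly sub-exponential. In particular, it covers all isotropic log-concave laws. No density is required, so lattice laws are allowed.

For bounded $K$, the ratio $\mu_n(A^c)/\gamma(A^c)$ thus tends to $1$, uniformly over the above convex sets, as soon as
\[
x=o\left(\min\left\{\frac{\sqrt n}{d},\Big(\frac nd\Big)^{1/6}\right\}\right).
\]
Proposition~\ref{pro:lower} shows that both terms of \eqref{eq:cor} are needed. For $d=1$ we recover \eqref{eq:cramer}, and for bounded $x$ the estimate reduces to an absolute error of order $d/\sqrt n$.

The last part of the corollary also applies when $d\gg\sqrt n$, where the Central Limit Theorem over convex sets can fail. Up to logarithmic factors in the endpoints, it shows that $\log\mu_n(A^c)\sim\log\gamma(A^c)$ for all convex sets with
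\[
\frac{d^2}{n}\ll\log\frac1{\gamma(A^c)}\ll\frac nd .
\]
This range remains non-empty until $d$ is about $n^{2/3}$.

We deduce Corollary~\ref{cor:main} from Theorem~\ref{thm:main}, which allows summands with different laws and also treats arbitrary Borel sets.

\section{Notations}

We write $\ip\cdot\cdot$ and $\|\cdot\|$ for the Euclidean (or Hilbert--Schmidt) scalar product and norm of vectors, matrices and tensors. The operator norm is $\|\cdot\|_{\op}$ and the $L_p$-norm of a real random variable is $\|\cdot\|_p$. The tensor-valued Hermite polynomials are $H_k(z)=(-1)^ke^{\|z\|^2/2}\nabla^ke^{-\|z\|^2/2}$. The vectors $Z,Z'$ have law $\gamma$, the $\eps_i$ are uniform signs, and all of these are independent of each other and of the summands. Convex sets are assumed to be Borel. The letters $c,C$ denote positive absolute constants which may change from line to line.

For $L\ge2$ and two random vectors $U,V$, let
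\[
\BB_L(U,V)=\sup_{E\text{ Borel}}\left|\log\frac{\PP(U\in E)+e^{-L}}{\PP(V\in E)+e^{-L}}\right|,
\]
and let $\CC_L(U,V)$ be the same supremum restricted to complements of convex sets. These quantities measure the relative error on events of probability at least $e^{-L}$. The following properties are immediate.
\begin{itemize}
\item We have $\CC_L\le\BB_L\le L+1$ and $\BB_L(U,V)\le e^L\,\PP(U\ne V)$.
\item Both quantities are non-decreasing in $L$, satisfy the triangle inequality and are invariant under invertible affine maps.
\item A bound which holds almost surely for conditional laws also holds for the unconditional laws. In particular, neither quantity increases when the same independent vector is added to $U$ and $V$.
\end{itemize}
Given a scale $r>0$, we set
\[
\eta=r\sqrt L\,(\sqrt d+L),\qquad \Lambda=\sqrt{dL}+L .
\]

\section{Main Result}

Let $W_1,\dots,W_n$ be independent centered random vectors of $\RR^d$ such that $W=\sum_iW_i$ has identity covariance matrix. We consider the condition
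\begin{equation}\label{eq:S}
\forall i,\qquad \EE\left[W_iW_i^Te^{\|W_i\|/r}\right]\preceq3\,\EE[W_iW_i^T],
\end{equation}
which holds in particular if $\|W_i\|\le r$ for all $i$.

\begin{theorem}\label{thm:main}
Let $L\ge2$ and assume that one of the following holds:
\begin{itemize}
\item[(A)] condition \eqref{eq:S} is satisfied and $dr^2L\le c$;
\item[(B)] $\|W_i\|\le r$ almost surely for all $i$.
\end{itemize}
Then
\begin{equation}\label{eq:mainC}
\CC_L(W,Z)\le C\eta\log(2+r\sqrt d).
\end{equation}
Moreover, for any $t\ge Cr^2\log(2+d/r)$,
\begin{equation}\label{eq:mainB}
\BB_L(W+\sqrt t\,Z',\sqrt{1+t}\,Z)\le C\eta\log(2+r^2L/t).
\end{equation}
\end{theorem}

To obtain Corollary~\ref{cor:main}, take $W_i=X_i/\sqrt n$, $r=K\sqrt{d/n}$ and $L=4x^2$. Let $\theta$ be the right-hand side of \eqref{eq:mainC} and let $q=\gamma(A^c)\ge e^{-x^2}$. We have $\theta\le x^2$. In the first part of the corollary this follows from $\eta\le\sqrt{dr^2L}\,(1+L)$, and in the second part it is assumed. By \eqref{eq:mainC},
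\[
e^{-\theta}q\,(1-v)\le\mu_n(A^c)\le e^\theta q+(e^\theta-1)e^{-L}\le e^{2\theta}q,
\qquad v=\frac{(e^\theta-1)e^{-L}}{q}.
\]
Since $v\le\theta e^{-2x^2}\le\min(\theta,1/2)$, we get $|\log(\mu_n(A^c)/q)|\le3\theta$, as required.

The next result shows that $\eta$ is the right order of magnitude, as long as it is large compared to $e^{-L/4}$.

\begin{proposition}\label{pro:lower}
For each $d$, there is a law satisfying \eqref{eq:cond} with an absolute constant $K$ such that, with $r=\sqrt{d/n}$ and for all $L\ge2$ with $dr^2\le L\le c/r^2$,
\[
\CC_L(S_n,Z)\ge c\eta-e^{-L/4}.
\]
Furthermore, $S_n$ is a sum of independent centered vectors of norm at most $Cr$.
\end{proposition}

\begin{proof}
Let $p=1/(4d)$, let $\chi_1,\dots,\chi_d$ be independent Bernoulli variables of parameter $p$, and let $X$ have coordinates $(\chi_j-p)/\sqrt{p(1-p)}$. Then $\|X\|\le C\sqrt d\,(1+\sum_j\chi_j)$. Tilting by $e^{c\sum_j\chi_j}$ keeps the $\chi_j$ independent and multiplies $p$ by $1+O(c)$, which gives \eqref{eq:cond}. Splitting each $X_i/\sqrt n$ along the coordinate axes gives the last claim. The coordinates of $S_n$ are independent copies of a standardized binomial variable $\xi$, and
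\[
\log\EE[e^{\lambda\xi}]=\frac{\lambda^2}2+\frac{\kappa\lambda^3}6+O(r^2\lambda^4)\quad\text{for }0\le\lambda\le c/r,
\]
where $r\le\kappa\le Cr$. We claim that there is a log-convex function $f>0$ with
\[
\EE[f(Z)]=1,\qquad\log\EE[f(S_n)]\ge c\eta,\qquad\EE[f(S_n)^2]\le e^{L/4}.
\]
If $L\ge\sqrt d$, take $f(z)=e^{\lambda z_1-\lambda^2/2}$ with $\lambda=\sqrt L/4$. Otherwise, take $f(z)=\prod_j(1-a+ae^{z_j-1/2})$ with $a=c'\sqrt{L/d}$ and $c'$ a small constant. In this case $m=\EE[e^{\xi-1/2}]-1$ is of order $r$, and
\[
\log\EE[f(S_n)]=d\log(1+am),\qquad\log\EE[f(S_n)^2]\le d(2am+Ca^2)\le L/4 .
\]
This proves the claim. Let $\theta=\CC_L(S_n,Z)$. The sets $\{f\le v\}$ are convex, so splitting $\int_0^\infty\PP(f(S_n)>v)\,dv$ at $v=e^{L/2}$ gives
\[
e^{c\eta}\le e^\theta+(e^\theta-1)e^{-L/2}+e^{-L/4}\le e^{2\theta}+e^{-L/4}.\qedhere
\]
\end{proof}

\begin{remark}
The logarithm in \eqref{eq:mainC} is bounded when $r\sqrt d\le1$. We do not know whether it is needed otherwise. Without smoothing, one cannot replace $A^c$ by $A$ in Corollary~\ref{cor:main}, since a thin slab can miss the support of a lattice law. Inequality \eqref{eq:mainB} shows that such obstructions disappear after adding a noise of size $r\sqrt{\log(2+d/r)}$ per coordinate.
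\end{remark}

\section{Interpolation approach}

For any event $B$ and any real random variable $\Xi$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\EE[1_B|\Xi|]\le\|\Xi\|_L\,\PP(B)^{1-1/L}\le e\,\|\Xi\|_L\,(\PP(B)+e^{-L}).
\end{equation}
Hence, if a path $(U_s)_{0\le s\le1}$ satisfies $\frac d{ds}\PP(U_s\in E)=\EE[1_E(U_s)\,\Xi_s]$ for all $E$, then $\BB_L(U_0,U_1)\le e\int_0^1\|\Xi_s\|_L\,ds$.

As a first example, let $\Sigma$ be a deterministic symmetric matrix. Let $Y$ be a random vector and $H$ a random symmetric matrix, with $(Y,H)$ independent of $Z$, and suppose that $\Sigma\succeq I_d/8$ and $\Sigma+H\succeq I_d/8$. Take $U_s=Y+(\Sigma+sH)^{1/2}Z$. Differentiating the Gaussian density gives $\Xi_s=\frac12\ip{M_s}{H_2(Z)}$, where $M_s=(\Sigma+sH)^{-1/2}H(\Sigma+sH)^{-1/2}$. By Lemma~\ref{lem:known}(b),
\begin{equation}\label{eq:cov}
\BB_L\big(Y+(\Sigma+H)^{1/2}Z,\;Y+\Sigma^{1/2}Z\big)\le C\,\EE[|H|_*^L]^{1/L},
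\end{equation}
where $|H|_*=\sqrt L\,\|H\|+L\|H\|_{\op}$. In particular,
\begin{equation}\label{eq:dil}
\BB_L(\alpha Z,Z)\le C|\alpha^2-1|\,\Lambda\qquad\text{for }1/3\le\alpha^2\le3 .
\end{equation}

The weight $\Xi_s$ is not unique. Following an idea of \cite{Bonis20,Bonis24}, we use this freedom to choose a weight with small moments. For a sum $\sum_i\eps_ia_i$ with deterministic vectors $a_i$, we find one whose terms carry the independent signs $\eps_i$. This makes it integrable down to the scale of a single summand. We then remove the remaining noise by splitting it into two exchangeable halves, so that only the component of each half which is normal to the convex set matters. Finally, a general sum contains a sum of this type carrying a constant fraction of its covariance. Once that part has been made Gaussian, the rest is handled by a cumulant expansion.

Since $\BB_L\le L+1$, we may always assume that the bound to be proved is at most $c'L$ for a small constant $c'$. This forces
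\begin{equation}\label{eq:range}
r\sqrt L+r^2\sqrt d\le c_0,
\end{equation}
where $c_0$ is an absolute constant which can be taken as small as needed.

\section{Bounding the relative error}

\subsection{Small scales}

In this subsection, $a_1,\dots,a_n$ are deterministic non-zero vectors with $\sum_ia_ia_i^T=I_d$ and $\|a_i\|\le r$, and $R=\sum_i\eps_ia_i$.

\subsubsection{Smoothed sums}

For a Borel set $E$, let
\[
\omega(E)=\sup_{1/2\le\alpha\le1,\ z\in\RR^d}\PP\big(\operatorname{dist}(\alpha R+z,\partial E)\le2r\big).
\]

\begin{proposition}\label{pro:smooth}
For any Borel set $E$ and any $t\ge r^2$,
\begin{multline*}
\left|\log\frac{\PP(R+\sqrt tZ\in E)+e^{-L}}{\PP(\sqrt{1+t}\,Z\in E)+e^{-L}}\right|\\
\le C\eta\log\Big(2+\frac{r^2L}t\Big)+Cd\,e^{-3t/r^2}\min\big\{1,\;e^L(r+\omega(E))\big\}.
\end{multline*}
\end{proposition}

\begin{proof}
For $s\in[0,1]$, let $U_s=\sqrt{1-s}\,R+\sqrt{s+t}\,Z$ and $P_s=\PP(U_s\in E)$. Let $f_s(y)=\PP(y+\sqrt{s+t}\,Z\in E)$ and $y_i=\sqrt{1-s}\,a_i$. The heat equation and the identity $\sum_ia_ia_i^T=I_d$ give, for $s<1$,
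\[
P_s'=\frac1{2(1-s)}\sum_i\EE\left[(\partial_{y_i}^2f_s-\eps_i\partial_{y_i}f_s)(\sqrt{1-s}\,R)\right].
\]
Fix $i$. Let $N_i=\ip{a_i}Z/\|a_i\|$, let $Z_i^\perp$ be the component of $Z$ orthogonal to $a_i$, and let $\sigma_i=\sqrt{s+t}/\|y_i\|\ge1$. Then $1_E(U_s)=g_i(\eps_i+\sigma_iN_i)$, where
\[
g_i(v)=1_E\left(\sqrt{1-s}\,(R-\eps_ia_i)+\sqrt{s+t}\,Z_i^\perp+vy_i\right)
\]
is independent of $(\eps_i,N_i)$. Applying Lemma~\ref{lem:oned} conditionally on $g_i$, we obtain
\[
P_s'=\EE[1_E(U_s)\,\Xi_s]+b_s,\qquad\Xi_s=\frac1{2(1-s)}\sum_i\eps_i\psi_{\sigma_i}(N_i),
\]
with
\[
|b_s|\le\frac C{1-s}\sum_i\sigma_ie^{-4\sigma_i^2}\min\big\{P_s,\;\PP(g_i\text{ is not constant on }[-1,1])\big\}.
\]

We first bound $\Xi_s$. For $k\in\{2,3\}$, Lemma~\ref{lem:oned} gives
\[
\frac{|\psi_{\sigma_i}(N_i)|}{1-s}\le C\,\frac{\|a_i\|^k+|\ip{a_i}Z|^k}{(s+t)^{k/2}} .
\]
Khintchine's inequality, applied conditionally on $Z$, and Lemma~\ref{lem:seminorm} then yield
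\[
\|\Xi_s\|_L\le C\sqrt L\,\min_{k\in\{2,3\}}\frac{r^{k-1}(\sqrt d+L^{k/2})}{(s+t)^{k/2}}
\le\frac{C\eta}{s+t}\min\left\{1,\sqrt{\frac{r^2L}{s+t}}\right\}.
\]
The integral of the right-hand side over $[0,1]$ is at most $C\eta\log(2+r^2L/t)$.

We now bound $b_s$. If $g_i$ is not constant on $[-1,1]$, then the point $\sqrt{1-s}\,R+\sqrt{s+t}\,Z_i^\perp$ is within $2r$ of $\partial E$. For $s\le3/4$, this has probability at most $\omega(E)$. Moreover,
\[
\frac1{1-s}\sum_i\sigma_ie^{-4\sigma_i^2}=\sum_i\frac{\|a_i\|^2}{s+t}\,\sigma_i^3e^{-4\sigma_i^2}\le\frac{Cd}{s+t}\,e^{-3(s+t)/r^2}.
\]
The integral of the last expression is at most $Cde^{-3t/r^2}$ over $[0,1]$, and at most $Crde^{-3t/r^2}$ over $[3/4,1]$. It remains to divide $P_s'$ by $P_s+e^{-L}$, use \eqref{eq:holder} and integrate.
\end{proof}

\subsubsection{Removing the noise}

\begin{proposition}\label{pro:convex}
We have $\CC_L(R,Z)\le C\eta\log(2+r\sqrt d)$.
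\end{proposition}

\begin{proof}
The boundary of a convex set is $\gamma$-negligible, and its interior is an increasing union of closed convex sets. It is therefore enough to consider a closed convex set $A\notin\{\emptyset,\RR^d\}$. Let $F$ be its signed distance function, as in Lemma~\ref{lem:shell}. Outside $A$, it is differentiable and $\|\nabla F\|=1$. For a parameter $t\le1$, let $G_1,G_2$ be independent Gaussian vectors of covariance $tI_d$, independent of $(R,Z)$, and set
\[
V=R+G_1+G_2,\qquad V^\circ=Z+G_1+G_2 .
\]
The vector $G_2-tV^\circ/(1+2t)$ is independent of $V^\circ$ and has covariance at most $tI_d$. We distinguish two cases, according to a small absolute constant $c_1$.

\medskip\noindent\emph{First case: $\eta\le c_1$.}
Let $\ell=\log(ed)$ and $t=2r^2L\ell$. Consider
\[
\beta=\PP\big(0<F(V)\le2\ip{G_2}{\nabla F(V)}\big),
\]
and let $\beta^\circ$ be the same quantity for $V^\circ$. We claim that
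\begin{equation}\label{eq:twonoise}
|\PP(R\notin A)-\PP(V\notin A)|\le2\beta .
\end{equation}
Indeed, if $R\in A$ and $V\notin A$, convexity gives $0<F(V)\le\ip{G_1+G_2}{\nabla F(V)}$. Since $G_1$ and $G_2$ are exchangeable, this has probability at most $2\beta$. If $R\notin A$ and $V\in A$, then one of the points $V-2G_1$ and $V-2G_2$ lies outside $A$, because their midpoint is $R$. Changing the sign of $G_2$ and using convexity again,
\[
\PP(V\in A,\ V-2G_2\notin A)=\PP(V-2G_2\in A,\ V\notin A)\le\beta .
\]
This proves \eqref{eq:twonoise}.

Next, we compare $\beta$ with $\beta^\circ$. If $\partial E\subset\{|F|\le h\}$, then Lemmas~\ref{lem:shell} and~\ref{lem:known}(a) give
\[
\omega(E)\le C\big(d^{1/4}h+d^{5/4}r\big),
\]
because $\{|F|\le h+2r\}$ is a difference of two convex sets and $\sum_i\|a_i\|^3\le rd$. With our choice of $t$, and also with $2t$ in its place, the bound in Proposition~\ref{pro:smooth} is at most $C\eta+Cd^{-2}\omega(E)$. In particular, it is bounded by a constant.

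Given $G_2=g$, the event defining $\beta$ has the form $\{R+G_1\in E_g\}$ for a set $E_g\subset\{|F|\le3\|g\|\}$. We apply Proposition~\ref{pro:smooth} to $E_g$ and integrate over $g$, using $\EE[\|G_2\|]\le2rd\sqrt L$. We also apply it to $A^c$, with $2t$ in place of $t$. Writing $q=\PP(V^\circ\notin A)+e^{-L}$, we obtain
\begin{equation}\label{eq:transfer}
\beta\le C\beta^\circ+C\eta e^{-L},\qquad|\PP(V\notin A)-\PP(V^\circ\notin A)|\le C\eta q .
\end{equation}

It remains to bound $\beta^\circ$. On $\{V^\circ\notin A\}$, we have
\[
\ip{G_2}{\nabla F(V^\circ)}\le t\|V^\circ\|+\sqrt t\,|N|,
\]
where $N$ is a standard Gaussian variable independent of $V^\circ$. Let $\rho^2=C(d+L+\log(1/r))$, so that $\PP(\|V^\circ\|>\rho)\le re^{-L}$. Since $\eta\le1$, we have $t\rho^2\le C\ell$. Lemma~\ref{lem:shell}, applied conditionally on $N$, gives
\[
\beta^\circ\le re^{-L}+C(t\rho+\sqrt t)\sqrt\Lambda\,q\le re^{-L}+C\sqrt{\ell t\Lambda}\,q .
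\]
Now $\ell^2\le Cd^{1/4}$ and $d^{1/4}\sqrt L\le\sqrt d+L$, whence
\[
\ell t\Lambda=2r^2L\,\ell^2\sqrt L\,(\sqrt d+\sqrt L)\le C\eta^2 .
\]
Thus $\beta^\circ\le C\eta q$. Moreover, $\BB_L(V^\circ,Z)\le Ct\Lambda\le C\eta$ by \eqref{eq:dil}. Together with \eqref{eq:twonoise} and \eqref{eq:transfer}, this gives
\[
|\PP(R\notin A)-\gamma(A^c)|\le C\eta\,(\gamma(A^c)+e^{-L}),
\]
which is the desired bound if $c_1$ is small enough.

\medskip\noindent\emph{Second case: $\eta>c_1$.}
Constant factors are now harmless. Let
\[
t=r^2\left(\frac L{1+r\sqrt d}+\log\frac{ed}r\right).
\]
By \eqref{eq:range}, we have $t\le1$ and $r\log(ed/r)\le C$. It follows that $t\Lambda\le C\eta$. Proposition~\ref{pro:smooth} gives
\[
\BB_{3L}(R+G_1,Z+G_1)\le\theta\coloneqq C\eta\log(2+r\sqrt d),
\]
and we may assume that $\theta\le L$. By conditioning on $G_2$, the same bound holds for all events depending on $(R+G_1,G_2)$.

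If $R\notin A$, then $V\notin A$ with conditional probability at least $1/2$, by separation. Hence, using \eqref{eq:dil},
\[
\PP(R\notin A)+e^{-L}\le2\big(\PP(V\notin A)+e^{-L}\big)\le e^{C\theta}\big(\gamma(A^c)+e^{-L}\big).
\]

For the lower bound, set $\tilde V=V/(1+2t)$ and $\tilde G_j=G_j-t\tilde V$, so that $R=\tilde V-\tilde G_1-\tilde G_2$. Let $u>0$. If $R\in A$ and $F(\tilde V)>2u$, then $\ip{\tilde G_j}{\nabla F(\tilde V)}>u$ for some $j$. Therefore,
\[
\PP(R\notin A)\ge\PP\big(F(\tilde V)>2u\big)-2\,\PP\big(F(\tilde V)>2u,\ \ip{\tilde G_2}{\nabla F(\tilde V)}>u\big).
\]
Both events on the right depend only on $(R+G_1,G_2)$. When $R$ is replaced by $Z$, the first has probability $p=\PP(F(V^\circ/(1+2t))>2u)$. By independence, the second then has probability at most $pe^{-u^2/(2t)}$. We choose $u^2=2t(2\theta+\log4)$ and obtain
\[
\PP(R\notin A)\ge e^{-\theta}p-e^{-3L}-2e^\theta\big(pe^{-u^2/(2t)}+e^{-3L}\big)\ge\tfrac12e^{-\theta}p-\tfrac12e^{-L}.
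\]
Thus $\PP(R\notin A)+e^{-L}\ge\frac12e^{-\theta}(p+e^{-L})$. Finally, Lemma~\ref{lem:shell} and \eqref{eq:dil} give
\[
p+e^{-L}\ge e^{-Cu\sqrt\Lambda-Ct\Lambda}\big(\gamma(A^c)+e^{-L}\big),
\]
and $u\sqrt\Lambda\le C\sqrt{\theta t\Lambda}\le C\theta$.
\end{proof}

\subsection{Extracting a Gaussian component}

We return to a general sum $W$ satisfying \eqref{eq:S}. Taking traces in \eqref{eq:S} and using Chebyshev's association inequality shows that $\EE[e^{\|W_i\|/r}]\le3$. Let $(W_i')$ be an independent copy of $(W_i)$ and define
\[
D_i=\frac{W_i-W_i'}2,\qquad a_i=D_i1_{\|D_i\|\le2r},\qquad Y_i=\frac{W_i+W_i'}2+\eps_iD_i1_{\|D_i\|>2r}.
\]
Write $Y=\sum_iY_i$ and $\Sigma=\sum_i\EE[a_ia_i^T]$. The vector $Y_i+\eps_ia_i$ equals $W_i$ or $W_i'$ according to the sign $\eps_i$. Hence $Y+\sum_i\eps_ia_i$ has the law of $W$, and the covariance matrix of $Y$ is $I_d-\Sigma$. The $Y_i$ are independent and centered. Since $Y_i$ lies on the segment $[W_i,W_i']$, we have
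\begin{equation}\label{eq:Y}
\EE[e^{\|Y_i\|/r}]\le9,\qquad\sum_i\EE\left[Y_iY_i^Te^{\|Y_i\|/r}\right]\preceq18I_d .
\end{equation}
Similarly, $\sum_i\EE[D_iD_i^Te^{2\|D_i\|/r}]\preceq9I_d$. As $\sum_i\EE[D_iD_i^T]=I_d/2$ and $9e^{-4}<1/4$, it follows that
\[
I_d/4\preceq\Sigma\preceq I_d/2 .
\]

\begin{proposition}\label{pro:extract}
Assume \eqref{eq:S} and \eqref{eq:range}. Then
\[
\CC_L(W,Y+\Sigma^{1/2}Z)\le C\eta\log(2+r\sqrt d)
\]
and, for $t\ge Cr^2\log(2+d/r)$,
\[
\BB_L(W+\sqrt tZ',\;Y+\Sigma^{1/2}Z+\sqrt tZ')\le C\eta\log(2+r^2L/t).
\]
\end{proposition}

\begin{proof}
Let $H=\sum_ia_ia_i^T-\Sigma$ and $\Omega=\{\|H\|_{\op}\le1/8\}$. By Lemma~\ref{lem:known}(d) and \eqref{eq:range},
\[
\PP(\Omega^c)\le2de^{-c/r^2}\le re^{-L},\qquad\EE[\|H\|_{\op}]\le Cr\sqrt{\log(ed)} .
\]
Modifying a vector on $\Omega^c$ therefore costs at most $r$ in $\BB_L$.

Condition on all the variables $W_i$, $W_i'$ and $\eps_i1_{\|D_i\|>2r}$. This fixes $Y$ and the $a_i$, while the signs of the non-zero $a_i$ remain independent and uniform. On $\Omega$, we have $I_d/8\preceq\Sigma+H\preceq I_d$. The vectors $(\Sigma+H)^{-1/2}a_i$ then have norm at most $6r$, and the same linear map sends $\sqrt tZ'$ to a Gaussian vector of covariance at least $tI_d$. Propositions~\ref{pro:convex} and~\ref{pro:smooth} thus give the two claimed bounds with $\Sigma+H1_\Omega$ in place of $\Sigma$.

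By \eqref{eq:cov}, it remains to prove that $\EE[|H|_*^L]^{1/L}\le C\eta$. We have
\[
\EE[\|H\|^2]\le\sum_i\EE[\|a_i\|^4]\le4r^2d
\]
and, for any matrix $M$,
\[
\sum_i\EE[\ip{a_i}{Ma_i}^2]\le4r^2\sum_i\EE[\|Ma_i\|^2]\le4r^2\|M\|^2 .
\]
Since $|\cdot|_*\le2L\|\cdot\|$, Lemma~\ref{lem:known}(e) yields
\[
\EE[|H|_*^L]^{1/L}\le C\left(r\sqrt{dL}+rL\sqrt{\log(ed)}+rL^{3/2}+r^2L^2\right)\le C\eta .\qedhere
\]
\end{proof}

\subsection{Large scales}

\begin{proposition}\label{pro:large}
Under assumption (A), we have $\BB_L(Y+\Sigma^{1/2}Z,Z)\le C\eta$.
\end{proposition}

\begin{proof}
Fix a Borel set $E$ and let $w(y)=\PP(y+Z/2\in E)+e^{-L}$. For $k\ge1$, we have $\nabla^kw(y)=2^k\EE[1_E(y+Z/2)H_k(Z)]$. By \eqref{eq:holder}, any tensor $T$ of order $1\le k\le5$ thus satisfies
\begin{equation}\label{eq:w}
|\ip T{\nabla^kw(y)}|\le C\,\|\ip T{H_k(Z)}\|_L\,w(y).
\end{equation}
By Lemma~\ref{lem:known}(b), the $k$-th derivative of $w$ along unit vectors is then at most $CL^{k/2}w(y)$ in absolute value. The case $k=1$ and assumption (A) give $w(y+v)\le e^{\|v\|/(2r)}w(y)$.

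Let $G,G'$ be independent Gaussian vectors, independent of the $Y_i$, with covariance matrices $I_d-\Sigma$ and $\Sigma-I_d/4$. Set $U_s=\sqrt s\,Y+\sqrt{1-s}\,G+G'$ and $m(s)=\EE[w(U_s)]$. It suffices to show that $|m'(s)|\le C\eta\,m(s)$.

Let $g_i(v)=\EE[w(U_s-\sqrt s\,Y_i+\sqrt s\,v)]$ and let $\kappa_{k,i}$ be the $k$-th cumulant tensor of $Y_i$. Gaussian integration by parts gives
\[
m'(s)=\frac1{2s}\sum_i\EE\left[\ip{Y_i}{\nabla g_i(Y_i)}-\ip{\kappa_{2,i}}{\nabla^2g_i(Y_i)}\right].
\]
We now use a cumulant expansion, as in \cite{Barbour}. By the relations between moments and cumulants, the linear form
\[
\mathcal R_i(g)=\EE[\ip{Y_i}{\nabla g(Y_i)}]-\sum_{k=2}^4\frac{\EE[\ip{\kappa_{k,i}}{\nabla^kg(Y_i)}]}{(k-1)!}
\]
vanishes on polynomials of degree at most $4$. We may thus replace $g_i$ by its Taylor remainder of order $4$ at the origin. The fifth derivative of $g_i$ at $v$ along unit vectors is at most $C(sL)^{5/2}e^{\|v\|/(2r)}g_i(0)$. Using Chebyshev's association inequality to merge products of moments, we get
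\[
|\mathcal R_i(g_i)|\le C(sL)^{5/2}g_i(0)\,\EE\left[\|Y_i\|^5e^{\|Y_i\|/(2r)}\right].
\]
Moreover, $m(s)=\EE[g_i(Y_i)]\ge g_i(0)\,\EE[e^{-\|Y_i\|/(2r)}]\ge g_i(0)/3$. By \eqref{eq:Y} and (A),
\[
\frac1{2s}\sum_i|\mathcal R_i(g_i)|\le Cdr^3L^{5/2}\,m(s)\le C\eta\,m(s).
\]
Writing $T_k=\sum_i\kappa_{k,i}$ and using \eqref{eq:w}, we arrive at
\[
|m'(s)|\le C\big(\eta+\|\ip{T_3}{H_3(Z)}\|_L+\|\ip{T_4}{H_4(Z)}\|_L\big)\,m(s).
\]
For any vector $u$ and any matrix $M$, the Cauchy--Schwarz inequality gives
\[
|\ip{T_3}{u\otimes M}|^2\le\sum_i\EE[\ip u{Y_i}^2\|Y_i\|^2]\;\sum_i\EE[\|MY_i\|^2]\le Cr^2\|u\|^2\|M\|^2 .
\]
Hence $\|\ip{T_3}{H_3(Z)}\|_L\le C\eta$ by Lemma~\ref{lem:known}(c). Finally, expanding $H_4$ shows that
\[
|\ip{T_4}{H_4(z)}|\le C\sum_i\EE\left[\ip{Y_i}z^4+\|Y_i\|^4\right].
\]
Lemma~\ref{lem:seminorm} and (A) then give $\|\ip{T_4}{H_4(Z)}\|_L\le Cr^2(d+L^2)\le C\eta$.
\end{proof}

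\subsection{Combining scales}

Under (A), Theorem~\ref{thm:main} follows from Propositions~\ref{pro:extract} and~\ref{pro:large} by the triangle inequality.

Under (B), no truncation takes place, so $\Sigma=I_d/2$ and
\[
\sqrt2\,Y=\sum_i\frac{W_i}{\sqrt2}+\sum_i\frac{W_i'}{\sqrt2}
\]
is a sum satisfying (B) with $r/\sqrt2$ in place of $r$. Fix $d$ and $L$, and let $\Delta(r)$ be the supremum of $\CC_L(W,Z)$ over all sums satisfying (B). Since $\CC_L(Y+\Sigma^{1/2}Z,Z)\le\CC_L(\sqrt2\,Y,Z)$, Proposition~\ref{pro:extract} gives
\[
\Delta(r)\le C\eta\log(2+r\sqrt d)+\Delta(r/\sqrt2).
\]
By case (A), $\Delta(r)\to0$ as $r\to0$. Iterating and summing a geometric series proves \eqref{eq:mainC}. The same recursion, with $t$ fixed, proves \eqref{eq:mainB}. Indeed, the condition on $t$ is preserved when $r$ decreases, and after rescaling by $\sqrt2$ the noise has variance $1+2t\ge t$. This completes the proof of Theorem~\ref{thm:main}.

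\section{Technical lemmas}

The first lemma is a relative version of Ball's inequality \cite{Ball}. Its proof adapts Nazarov's idea of comparing the normal and radial directions \cite{Nazarov}.

\begin{lemma}\label{lem:shell}
Let $A\notin\{\emptyset,\RR^d\}$ be a closed convex set and let
\[
F(y)=\sup_{\|u\|=1}\ \inf_{a\in A}\ip u{y-a}
\]
be its signed distance function. Let $V=\alpha Z+z$, with $\alpha\ge1/2$ and $z\in\RR^d$. Then, for all $s\in\RR$ and $h>0$,
\[
\PP(s<F(V)\le s+h)\le Ch\sqrt\Lambda\,\big(\PP(F(V)>s)+e^{-L}\big).
\]
Consequently, $s\mapsto\log(\PP(F(V)>s)+e^{-L})$ is $C\sqrt\Lambda$-Lipschitz. Taking $L=2$ also gives $\PP(|F(V)|\le h)\le Cd^{1/4}h$.
\end{lemma}

\begin{proof}
The function $F$ is convex and $\|\nabla F\|=1$ almost everywhere. We use no other property of $F$, so we may assume that $V=Z$ and $s=0$. Let $u=\Lambda^{-1/2}$. The claim is trivial if $h\ge u$. Otherwise, set
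\[
\psi(v)=\min(v_+/h,1)-\min(v_+/u,1),\qquad\Psi(v)=\int_0^v\psi .
\]
Then $\psi\ge0$ and $0\le\Psi\le u1_{(0,\infty)}$. The distributional Laplacian of $F$ is non-negative. Testing it against $\psi(F)$ times the Gaussian density, and then integrating by parts once more, gives
\[
\EE[\psi'(F(Z))]\le\EE[\psi(F(Z))\ip Z{\nabla F(Z)}]=\EE[(\|Z\|^2-d)\,\Psi(F(Z))].
\]
By Lemma~\ref{lem:known}(b), the $L_L$-norm of $\|Z\|^2-d$ is at most $C\Lambda$. Using \eqref{eq:holder}, we conclude that
\[
\frac{\PP(0<F(Z)\le h)}h\le\left(\frac1u+Cu\Lambda\right)\big(\PP(F(Z)>0)+e^{-L}\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:oned}
Let $\sigma\ge1$, let $\eps$ be a uniform sign and let $N$ be an independent standard Gaussian variable. There is a function $\psi_\sigma$ such that
\[
|\psi_\sigma(z)|\le C\sigma^{-k}(1+|z|^k)\qquad\text{for }k\in\{2,3\},
\]
with the following property. For any Borel function $g:\RR\to[0,1]$, let $f(v)=\EE[g(v+\sigma N)]$. Then
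\[
\EE[f''(\eps)-\eps f'(\eps)]=\EE[g(\eps+\sigma N)\,\eps\,\psi_\sigma(N)]+b,
\]
where $|b|\le C\sigma e^{-4\sigma^2}\EE[g(\eps+\sigma N)]$, and $b=0$ if $g$ is constant on $[-1,1]$.
\end{lemma}

\begin{proof}
Let $\phi$ be the density of $\sigma N$, and let $Q$ be the $2$-periodic function equal to $v(2-v)/2$ on $[0,2]$. Define
\[
\Psi_0(u)=\int_u^\infty Q(v-u)\,\phi^{(4)}(v)\,dv,\qquad J(u)=\int_\RR Q(v-u)\,\phi^{(4)}(v)\,dv .
\]
The error formula for the trapezoidal rule gives
\begin{align*}
\EE[f''(\eps)-\eps f'(\eps)]&=\frac14\int_{-1}^1(1-v^2)f^{(4)}(v)\,dv\\
&=\frac12\int_\RR g(y)\big(\Psi_0(y-1)-\Psi_0(y+1)\big)\,dy .
\end{align*}
Let $\Psi=\Psi_0-J1_{(-\infty,0)}$ and $\psi_\sigma(z)=\Psi(\sigma z)/\phi(\sigma z)$. Then
\[
\EE[g(\eps+\sigma N)\,\eps\,\psi_\sigma(N)]=\frac12\int_\RR g(y)\big(\Psi(y-1)-\Psi(y+1)\big)\,dy .
\]
Since $J$ is $2$-periodic, the identity of the lemma holds with
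\[
b=\frac12\int_{-1}^1g(y)J(y-1)\,dy .
\]
The $j$-th Fourier coefficient of $J$ is at most $Cj^4e^{-\pi^2j^2\sigma^2/2}$ in modulus. Hence $J$ has mean zero and $|J|\le Ce^{-4\sigma^2}$. As the density of $\eps+\sigma N$ is at least $c/\sigma$ on $[-1,1]$, the claims on $b$ follow.

Finally, $\pm\Psi(u)$ is the integral of $Q(\cdot-u)\,\phi^{(4)}$ over a half-line which starts at $u$ and points away from the origin. We have $|Q|\le1$, $|Q'|\le1$ and $Q(0)=0$. Directly for $k=3$, and after one integration by parts for $k=2$, we obtain
\[
|\Psi(\sigma z)|\le\int_{\sigma|z|}^\infty|\phi^{(k+1)}|\le C\sigma^{-k}(1+|z|^k)\,\phi(\sigma z).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:seminorm}
Let $k\in\{2,3\}$ and let $Y_1,\dots,Y_n$ be random vectors such that $\sum_i\EE[Y_iY_i^T\|Y_i\|^{2k-2}]\preceq b^2I_d$. Define
\[
h(z)=\Big(\sum_i\EE\left[\|Y_i\|^{2k}+\ip{Y_i}z^{2k}\right]\Big)^{1/2}.
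\]
Then $\|h(Z)\|_p\le Cb\,(\sqrt d+p^{k/2})$ for all $p\ge2$.
\end{lemma}

\begin{proof}
We have $\sum_i\EE[\|Y_i\|^{2k}]\le b^2d$. The seminorm $z\mapsto(\sum_i\EE[\ip{Y_i}z^{2k}])^{1/(2k)}$ is $b^{1/k}$-Lipschitz, and its Gaussian mean is at most $C(b^2d)^{1/(2k)}$. The result follows from Gaussian concentration.
\end{proof}

The last lemma gathers the published inequalities used above.

\begin{lemma}\label{lem:known}
Let $p\ge2$.
\begin{itemize}
\item[(a)] (Bentkus \cite{Bentkus}.) If the $W_i$ are independent and centered and their sum $W$ has identity covariance matrix, then for every convex set $A$,
\[
|\PP(W\in A)-\gamma(A)|\le Cd^{1/4}\sum_i\EE[\|W_i\|^3].
\]
\item[(b)] (Hypercontractivity and the Hanson--Wright inequality; see \cite{Bonis20,AW}.) For any tensor $T$ of order $k$ and any symmetric matrix $M$,
\begin{gather*}
\|\ip T{H_k(Z)}\|_p\le\sqrt{k!}\,p^{k/2}\|T\|,\\
\|\ip M{H_2(Z)}\|_p\le C\big(\sqrt p\,\|M\|+p\|M\|_{\op}\big).
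\end{gather*}
\item[(c)] (Lata{\l}a \cite{Latala}; see Theorem 1.3 of \cite{AW}.) Let $T$ be a symmetric tensor of order $3$ such that $|\ip T{u\otimes M}|\le b\|u\|\|M\|$ for all vectors $u$ and matrices $M$. Then $\|T\|\le b\sqrt d$ and
\[
\|\ip T{H_3(Z)}\|_p\le C\big(\sqrt p\,\|T\|+p^{3/2}b\big).
\]
\item[(d)] (Matrix Bernstein inequality, Theorem 6.1.1 of \cite{Tropp}.) Let $H=\sum_i\xi_i$ be a sum of independent centered symmetric $d\times d$ matrices with $\|\xi_i\|_{\op}\le b$ and $\|\sum_i\EE[\xi_i^2]\|_{\op}\le v$. Then, for all $u>0$,
\begin{gather*}
\PP(\|H\|_{\op}\ge u)\le2d\exp\left(-\frac{u^2/2}{v+bu/3}\right),\\
\EE[\|H\|_{\op}]\le C\big(\sqrt{v\log(ed)}+b\log(ed)\big).
\end{gather*}
\item[(e)] (Talagrand's inequality, Proposition 3.1 of \cite{GLZ}.) Let $H=\sum_i\xi_i$ be a sum of independent centered elements of a finite-dimensional space with norm $|\cdot|$, such that $|\xi_i|\le b$. Suppose that $\sum_i\EE[\varphi(\xi_i)^2]\le v$ for every linear form $\varphi$ of norm at most $1$. Then
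\[
\EE[|H|^p]^{1/p}\le C\big(\EE[|H|]+\sqrt{pv}+pb\big).
\]
\end{itemize}
\end{lemma}

\end{document}
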